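# Smooth Boundary Conditions with Root-Exponential Accuracy for the Heisenberg Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct smooth boundary conditions for the $S=1/2$ Heisenberg antiferromagnet whose finite-size errors fall faster than any power of the system size. With $M$ spins in the smoothing region, every local ground-state expectation value differs from its infinite-chain value by at most a constant times $M^{5/2}e^{-\pi\sqrt M}$. The Hamiltonian is explicit, and the exponent $\pi\sqrt M$ is optimal among all boundaries of this type.

PACS Numbers: 02.30.Ik, 02.70.-c, 75.10.Jm

## I. Introduction

Ground-state calculations on gapless quantum chains converge slowly with the number of sites $L$. With periodic boundary conditions (PBC's), the energy per site of a conformally invariant chain is in error by a term of order $L^{-2}$ [1]. Open ends add oscillations that decay more slowly still. Vekić and White [2] proposed smooth boundary conditions (SBC's) as a remedy: the couplings are lowered gradually to zero over $M$ sites near each end. They were guided by smoothly truncated alternating series, whose error can fall faster than any power of $M$. For the $S=1/2$ Heisenberg chain they found numerically that the bond alternation is much reduced, but they obtained no rate of convergence.

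Later work has centered on the sine-square deformation [3] and its variants [4]. The sine-square ground state reproduces the periodic one, exactly for the XY chain and to high numerical accuracy for the Heisenberg chain [5]. It therefore shares the power-law errors of PBC's. Boundaries can also be built from a matrix product state for the infinite chain [6], but that state must be computed first. We know of no explicit boundary condition for which an interacting critical chain has been shown to converge faster than a power law.

Here we give such a boundary condition for the Heisenberg chain and determine its rate. The smoothing region consists of spins with shifted rapidities $\theta$. Such spins are known to form integrable impurities that do not backscatter [7] and are screened at an energy of order $e^{-\pi|\theta|}$ [8]. Grading the rapidities thus lowers the energy scale, as in Wilson's logarithmic discretization [9], without causing reflections. The price is that the system is a ring, and that the terms in the smoothing region are not of nearest-neighbor form.

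We begin with a problem about a product of functions, which fixes the best grading. We then define the Hamiltonian, state the error bounds, and prove them. Throughout, $C$ denotes a constant and $C_n$ a constant that depends only on $n$.

Take $M$ real numbers $\theta$, each value occurring an even number of times, and let

$$B_M(x)=\prod_\theta\tanh\frac{\pi(x-\theta)}2,\qquad F=\int_{-\infty}^{\infty} B_M(x)\,e^{-2\pi|x|}\,dx. \tag{1}$$

We want to make $F$ small. If every $\theta$ is zero, the inequality $|\tanh(\pi x/2)|\le\exp(-2e^{-\pi|x|})$ gives $F=O(M^{-2})$. It is much better to spread the zeros, as Newman and Ganelius did in rational approximation [10]. For $M=4m$ we take

$$\theta=\pm\left(\sqrt m-\sqrt k\right),\qquad k=1,\dots,m, \tag{2}$$

with each of these $2m$ numbers listed twice. Then

$$F\le C M^{5/2}e^{-\pi\sqrt M}. \tag{3}$$

To see this, put $X=\sqrt m$ and $g(x)=-\ln|\tanh(\pi x/2)|$, so that $\int g=\pi/2$. The number of the $2m$ points in any interval differs by at most 2 from the integral of the density $2(X-|\theta|)_+$. The level sets of $g$ are intervals. Hence the sum of $\min\{g(x-\theta),\lambda\}$ over the points is at least the corresponding integral minus $2\lambda$. Removing the cutoff changes that integral by $O(Xe^{-\lambda})$, and the integral without cutoff is at least $\pi(X-|x|)-C$. With $\lambda=1+\ln X$ we obtain $B_M(x)\le CX^4e^{-2\pi(X-|x|)}$. Using this for $|x|\le X$, and $B_M\le1$ elsewhere, gives Eq. (3).

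No choice does much better. For arbitrary $\theta$'s and any $x_0\ge0$, consider the set $x_0\le|x|\le x_0+\sqrt M/2$, which has length $\sqrt M$. On it the mean of $-\ln B_M$ is at most $\pi\sqrt M/2$, and the mean of $2\pi|x|$ is $2\pi x_0+\pi\sqrt M/2$. Jensen's inequality gives

$$\int_{|x|\ge x_0}B_M(x)\,e^{-2\pi|x|}\,dx\ \ge\ \sqrt M\,e^{-2\pi x_0}\,e^{-\pi\sqrt M}. \tag{4}$$

We now turn to the spin chain. It has $L=\ell+M$ spins, with $\ell\ge2$ even. Sites $1,\dots,\ell$ form the uniform region and have $\theta_j=0$. The other $M$ sites carry the numbers $\theta$ of Eq. (1), in any order. Let $P_{ij}$ exchange two spins, and define

$$h_{ij}=\vec S_i\cdot\vec S_j-\tfrac14=\tfrac12(P_{ij}-1),\qquad R_{ij}(x)=\frac{x+iP_{ij}}{x+i}.$$

The matrix $R(x)$ is unitary for real $x$. The Hamiltonian is

$$H=\sum_{i=1}^{\ell-1}h_{i,i+1}+\sum_{j=\ell+1}^{L}\frac{W_j\,h_{\ell j}\,W_j^\dagger}{1+\theta_j^2}+W_{L+1}\,h_{\ell 1}\,W_{L+1}^\dagger, \tag{5}$$

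where $W_{\ell+1}=1$ and $W_{j+1}=W_jR_{\ell j}(-\theta_j)$. The first sum is the ordinary Heisenberg chain, and only its two end spins are coupled to the smoothing region. For $M=0$ we recover PBC's.

The errors are governed by

$$B(x)=\tanh^\ell\!\Big(\frac{\pi x}2\Big)B_M(x),\qquad I_n=\int_{-\infty}^{\infty} B(x)\,\frac{\coth^{2n-2}\pi x}{\sinh^2\pi x}\,dx. \tag{6}$$

We shall prove the following for every choice of the $\theta$'s allowed in Eq. (1). The ground state of $H$ is unique. Its reduced density matrix $\rho_n$ on $n$ consecutive sites of the uniform region does not depend on their position, so there is no bond alternation. On every bond of that region,

$$\frac{I_1}{11}\ \le\ \Delta\equiv\frac14-\ln2-\langle\vec S_i\cdot\vec S_{i+1}\rangle\ \le\ \pi I_1. \tag{7}$$

For $\ell\ge2n$,

$$\|\rho_n-\rho_n^\infty\|\le C_nI_n, \tag{8}$$

where $\rho_n^\infty$ is the limit of $\rho_n$ for periodic rings of even length $L\to\infty$.

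These bounds reduce the finite-size problem to the one just solved. Since $\tanh(\pi x/2)\coth\pi x\le1$ and $\tanh^2(\pi x/2)/\sinh^2\pi x\le4e^{-2\pi|x|}$, we have $I_n\le4F$ for $\ell\ge2n$. With the grading of Eq. (2), Eqs. (3) and (8) give our main result,

$$\boxed{\ \|\rho_n-\rho_n^\infty\|\le C_n\,M^{5/2}\,e^{-\pi\sqrt M}\quad\text{for all even }\ell\ge2n.\ } \tag{9}$$

In the other direction, $\tanh^\ell(\pi x/2)\ge1/9$ for $|x|\ge(\ln\ell)/\pi$, and $1/\sinh^2\pi x\ge4e^{-2\pi|x|}$. For every grading, Eqs. (4) and (7) then give

$$\Delta\ge\frac{\sqrt M}{25\,\ell^2}\,e^{-\pi\sqrt M}. \tag{10}$$

The exponent in Eq. (9) therefore cannot be improved at fixed $\ell$. For PBC's the same estimates give $I_n=O(L^{-2})$ and show that $\Delta$ is exactly of order $L^{-2}$.

To prove Eqs. (7) and (8) we need some standard facts about transfer matrices [11]. Let $\vec J$ be the spin matrices of an auxiliary space of spin $k/2$, and set

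$$T^{(k)}(z)=\prod_{j=1}^L\left(z-\theta_j+i\vec\sigma_j\cdot\vec J\right),\qquad t_k(z)={\rm tr}\,T^{(k)}(z).$$

Here $j$ increases from left to right, and traces are over auxiliary spaces only. We write $T_a$ for $T^{(1)}$ with auxiliary spin $a$. We also write $t_0=\varphi(z)=\prod_j(z-\theta_j)$ and $f^\pm(z)=f(z\pm i/2)$. All the $t_k(z)$ commute, $t_1(z)^\dagger=t_1(\bar z)$, and

$$t_k^+t_k^-=\Phi_k+t_{k-1}t_{k+1},\qquad \Phi_k(z)=\varphi\big(z+\tfrac{k+1}2i\big)\,\varphi\big(z-\tfrac{k+1}2i\big). \tag{11}$$

The Yang–Baxter equation gives

$$r\,T_a(z)\,T^{(k)}(w)=T^{(k)}(w)\,T_a(z)\,r,\qquad r=z-w+\tfrac i2+i\vec\sigma_a\cdot\vec J, \tag{12}$$

and, for two auxiliary spaces of equal spin,

$$\check R\,\big[T^{(k)}(z)\otimes T^{(k)}(w)\big]=\big[T^{(k)}(w)\otimes T^{(k)}(z)\big]\,\check R. \tag{13}$$

The matrix $\check R$ is a scalar $c_l$ on total auxiliary spin $l$, with $c_{l-1}/c_l=(il-z+w)/(il+z-w)$. Finally, permuting the real numbers $\theta_j$ conjugates all the $T^{(k)}(z)$ by a single unitary operator.

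The Hamiltonian belongs to this commuting family. The operator $\tau(x)=t_1(x+i/2)/\varphi(x+i)$ is the trace of $\prod_jR_{aj}(x-\theta_j)$. Since $R(0)=P$,

$$\tau(0)=W_{L+1}P_{12}P_{13}\cdots P_{1\ell}.$$

This is unitary, and conjugation by it moves an operator from site $i$ to site $i-1$ for $2\le i\le\ell$.

Now differentiate $\tau$, using $R'(x)=-2ihR(x)/(1+x^2)$, and move each inserted $h$ to the left through the permutations. Sites $2,\dots,\ell$ produce the first sum in Eq. (5), and the smoothing sites produce the second. For site 1 we move $h$ to the right instead, and obtain $\tau(0)h_{12}=W_{L+1}h_{\ell1}W_{L+1}^\dagger\tau(0)$. Hence

$$H=\tfrac i2\,\tau'(0)\,\tau(0)^{-1}. \tag{14}$$

Any eigenvector of $\tau(0)$ has reduced density matrices that are translation invariant within the uniform region.

We next identify the ground state, by adapting spin reflection positivity [12] to the transfer matrices. For this step we reorder the sites so that $\theta_{L+1-j}=\theta_j$, which is possible because all multiplicities are even. We represent a state by a matrix $Z$ acting on the left half, with the product of singlets between mirror sites represented by the identity. A left spin then acts as $Z\mapsto\vec\sigma_jZ$, and its mirror image acts as $Z\mapsto-Z\vec\sigma_j$. If $U(z)$ is the product of the first $L/2$ factors of $T^{(k)}(z)$, it follows that

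$$t_k(z)\,Z=\sum_{\alpha\beta}U_{\alpha\beta}(z)\,Z\,U_{\alpha\beta}(\bar z)^\dagger. \tag{15}$$

For real $z$ this map is completely positive.

For $k=1$ the entries $U_{\alpha\beta}(z)$ generate all operators on the left half. Indeed, at $z=\theta_1+i/2$ we have $U=({\rm tr}\,U)P_{a1}$ with ${\rm tr}\,U$ invertible [13], so the algebra contains $\vec\sigma_1$. We may then divide out the first factor of $U$ and repeat.

The completely positive map $\int_0^1t_1(z)\,dz$ is therefore irreducible. By the Perron–Frobenius theorem for such maps [14], its spectral radius is a simple eigenvalue with a positive definite eigenvector $\Psi$. Since the $t_k$ commute, $\Psi$ is an eigenvector of all of them. Its eigenvalues $\Lambda_k(z)$ are polynomials of degree $L$, nonnegative on the real axis. We abbreviate $\Lambda_1$ to $\Lambda$.

Now let $|{\rm Im}\,z|<1/2$ and apply Eq. (13) to the half chain, with $w=\bar z$. The ratios $c_{l-1}/c_l=(l-2\,{\rm Im}\,z)/(l+2\,{\rm Im}\,z)$ are positive. Let $A=U(z)\otimes U(\bar z)$. In an orthonormal basis that diagonalizes $\check R$, Eq. (15) gives

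$$t_k(z)\,t_k(\bar z)\,Z=\sum_{\mu\mu'}\frac{c_\mu}{c_{\mu'}}\,A_{\mu\mu'}\,Z\,A_{\mu\mu'}^\dagger. \tag{16}$$

This map is again completely positive. It is nonzero, because every factor of $A$ is invertible, and so it cannot annihilate the positive definite matrix $\Psi$. Thus *for $k\ge1$, $\Lambda_k$ has no zeros in the open strip $|{\rm Im}\,z|<1/2$*.

On the edges of the strip, Eq. (11) gives $|\Lambda^\pm|^2\ge\Phi_1>0$. Hence $\Lambda$ has no zeros in the closed strip either.

A positive definite eigenvector of a positive map belongs to its spectral radius. Let $\tilde\Lambda$ be the eigenvalue of $t_1$ on another vector of a common orthonormal eigenbasis. By Eq. (16), $f=\tilde\Lambda/\Lambda$ satisfies $|f|\le1$ in the strip. It is not constant, since $f(\infty)=1$ and the Perron–Frobenius eigenvalue is simple. Hence $|f|<1$ inside the strip.

At the boundary point $i/2$ we have $|f|=1$, because $\tau(0)$ is unitary. By Hopf's lemma, the outward derivative of $\ln|f|$ at that point is strictly positive. By Eq. (14), this derivative is twice the energy difference between the two vectors. Therefore $\Psi$ is the unique ground state of $H$. From now on $\Psi$ is a unit vector and $\langle\cdot\rangle$ is its expectation value.

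We now show how the function $B$ enters. Put $y_k=\Lambda_{k-1}\Lambda_{k+1}/\Phi_k$, which is nonnegative on the real axis, and write $y=y_1$. For real $x$, Eq. (11) gives the familiar relations [15]

$$\Lambda^+\Lambda^-=\Phi_1(1+y),\qquad |y^\pm|^2=1+y_2,\qquad |y_2^\pm|^2=(1+y)(1+y_3).$$

The function $1/y_2$ is analytic and bounded in the strip and has modulus at most 1 on the edges. By the maximum principle, $y_2\ge1$ on the real axis.

Within the strip, $y$ has exactly the zeros of $B(z)$, and $|B|=1$ on the edges. The same principle, applied to $B/y$, gives

$$y(x)\ge\sqrt2\,B(x). \tag{17}$$

For an upper bound we consider the $3\times3$ matrix of operators $Y(z)=\varphi(z)T^{(2)}(z)/\Phi_1(z)$, whose trace has eigenvalue $y$. In the Cartesian basis, the factors of $T^{(2)}$ have entries $(z-\theta_j)\delta_{\alpha\beta}+\epsilon_{\alpha\beta\gamma}\sigma_j^\gamma$. Hence $Y_{\alpha\beta}(z)^\dagger=Y_{\alpha\beta}(\bar z)$.

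On the upper edge of the strip $Y$ is unitary, because $\vec\sigma\cdot\vec J$ has eigenvalues $1$ and $-2$. Thus $\sum_{\alpha\beta}\|Y_{\alpha\beta}\Psi\|^2=3$ on both edges. The vectors $Y_{\alpha\beta}(z)\Psi/B(z)$ are analytic and bounded in the strip, and so

$$\sum_{\alpha\beta}\|Y_{\alpha\beta}(x)\Psi\|^2\le3B(x)^2. \tag{18}$$

This is a ground-state counterpart of the infinite-temperature inversion estimate of Ref. [16].

Let $\nu=y/(1+y)$. We split the matrix of vectors $Y_{\alpha\beta}(x)\Psi/(1+y(x))$ into its trace part $\nu\delta_{\alpha\beta}\Psi/3$, its antisymmetric part $v^A_{\alpha\beta}$, and its traceless symmetric part $v^S_{\alpha\beta}$. Define

$$G_A(x,x')=\sum_{\alpha\beta}\big(v^A_{\alpha\beta}(x),v^A_{\alpha\beta}(x')\big),$$

and define $G_S$ in the same way. Equation (18) becomes

$$G_A(x,x)+G_S(x,x)\le\frac{3B^2-y^2/3}{(1+y)^2}. \tag{19}$$

In particular $y\le3B$, so that $\nu\le\min(3B,3/4)$.

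We are now ready to compute correlations. Following Refs. [17,18], we introduce

$$D_n(z_1,\dots,z_n)=\frac{\langle T_{a_1}(z_1)\cdots T_{a_n}(z_n)\rangle}{\Lambda(z_1)\cdots\Lambda(z_n)},\qquad \omega(z,w)=\tfrac12\,{\rm tr}\big[D_2(w,z)\,\vec\sigma_{a_1}\!\cdot\vec\sigma_{a_2}\big].$$

We have $T_a(i/2)=t_1(i/2)P_{a1}$, and $t_1(i/2)$ shifts the uniform region. It follows that $D_n(i/2,\dots,i/2)$ is $\rho_n$ with the order of the sites reversed. In particular, $\omega(i/2,i/2)=2\langle\vec S_i\cdot\vec S_{i+1}\rangle$.

In the infinite chain $D_n$ obeys a difference equation [17]. In a finite chain that equation holds only at discrete points [18]. We need its correction term between those points, for two different auxiliary spins.

Let $T_J(w)$ stand for $T^{(2J)}(w)$, and set

$$\kappa=J(J+1),\qquad K_a=\vec\sigma_a\cdot\vec J,\qquad N(v)=v^2+\kappa+\tfrac14,$$

so that $K_a^2=\kappa-K_a$. Define

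$$\gamma(z)=\frac{\langle{\rm tr}\,T_J(w)T_a(z)K_a\rangle}{\Lambda(z)\,N(z-w)}.$$

The order of $T_J$ and $T_a$ is immaterial here, because $K_a$ commutes with $r$ in Eq. (12). For real $x$ let $d=x-w$ and $N^\pm=N(d\pm i/2)$, and consider

$$\mathcal G=T_J(w)\,T_a(x+\tfrac i2)\,T_b(x-\tfrac i2),$$

$$\Xi_0=(d+i+iK_a)\,K_b\,(d-iK_a)+N^-K_a+2\kappa.$$

The first term of $\Xi_0$ equals $N^+rK_br^{-1}$. In that term we use Eq. (12) to move $T_a$ to the left, where its trace acts on $\langle\Psi|$. In the other terms the trace of $T_b$ acts on $|\Psi\rangle$. The result is

$$\langle{\rm tr}\,\mathcal G\,\Xi_0\rangle=\Lambda^+\Lambda^-\left[N^+N^-(\gamma^++\gamma^-)+2\kappa\,\langle{\rm tr}\,T_J(w)\rangle\right]. \tag{20}$$

We can also evaluate the left side by projecting onto the singlet and triplet of $a,b$, with projectors $P^-$ and $P^+$. Since $K_aP^-=-K_bP^-$,

$$(d+i+iK_a)K_b(d-iK_a)P^-=(d+i+iK_a)\big[i\kappa-(d-i)K_a\big]P^-=-(N^-K_a+2\kappa)P^-.$$

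Thus $\Xi_0P^-=0$, and only $P^+\mathcal G$ contributes. The single-site identity

$$P^+(x+iP_{aj})(x-i+iP_{bj})=x\big[x+\tfrac i2\vec\sigma_j\cdot(\vec\sigma_a+\vec\sigma_b)\big]P^+$$

gives $P^+\mathcal G=\Phi_1(x)\,T_J(w)\,Y(x)\,P^+$. We may therefore symmetrize $\Xi_0$ in $a$ and $b$. With $\Sigma=K_a+K_b$, the relation $K^2=\kappa-K$ yields

$$K_aK_b+K_bK_a=\Sigma^2+\Sigma-2\kappa,$$

$$K_aK_bK_a+K_bK_aK_b=\Sigma^3+2\Sigma^2-(3\kappa-1)\Sigma-2\kappa.$$

The symmetrized operator is $\Xi=\frac12\Sigma\,(\Sigma^2+3\Sigma+2d^2+2-2\kappa)$, and Eq. (20) becomes the exact relation

$$N^+N^-(\gamma^++\gamma^-)=\frac{\langle{\rm tr}\,T_J(w)\,Y(x)\,\Xi\rangle}{1+y(x)}-2\kappa\,\langle{\rm tr}\,T_J(w)\rangle. \tag{21}$$

We apply Eq. (21) twice, to the functions

$$\psi(z,w)=\frac{\omega(z,w)}{(z-w)^2+1},\qquad \chi(w,x)=\frac{\langle{\rm tr}\,Y(x)T_a(w)K_a\rangle}{\Lambda(w)\,[1+y(x)]\,[(w-x)^2+9/4]}.$$

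For $J=1/2$ we have $\Sigma^2=2-\Sigma$ on the triplet, so that $\Xi=2+(d^2+\frac14)\Sigma$. With $d=x-w$ this gives

$$\psi(x+\tfrac i2,w)+\psi(x-\tfrac i2,w)=\frac{2\nu(x)-3/2}{(d^2+\frac14)(d^2+\frac94)}+\chi(w,x). \tag{22}$$

For $J=1$ we take both arguments real and put $d=x'-x$. Now $N^+N^-=(d^2+1)(d^2+4)$, and $\Sigma=2,-2,-4$ on total spin $2,1,0$. In terms of the projectors $\Pi_l$ onto total spin $l$,

$$\frac{\Xi}{N^+N^-}=\frac{2\,(1-\Pi_0)}{d^2+1}-\frac{4\,(\Pi_0+\Pi_1)}{d^2+4}.$$

The traces of $\langle Y(x)\otimes Y(x')\rangle/[(1+y(x))(1+y(x'))]$ against $1$, $3\Pi_0$ and $2\Pi_1$ are, respectively,

$$\nu\nu',\qquad \tfrac13\nu\nu'+G_A+G_S,\qquad \tfrac23\nu\nu'+G_A-G_S,$$

where $\nu'=\nu(x')$. Hence

$$\chi(x'+\tfrac i2,x)+\chi(x'-\tfrac i2,x)=-\frac{4\nu(x)}{(d^2+1)(d^2+4)}+E(x,x'), \tag{23}$$

with

$$E=\tfrac49\,p\,\nu\nu'-\big(\tfrac16p+q\big)G_A-\tfrac16\,p\,G_S,\qquad p=\frac{12}{(d^2+1)(d^2+4)},\qquad q=\frac4{d^2+4}. \tag{24}$$

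These equations can be solved by Cauchy's theorem. Any function that is analytic and bounded in the closed strip satisfies, inside it,

$$f(z)=\int s(x-z)\,[f^+(x)+f^-(x)]\,dx,\qquad s(x)=\frac1{2\cosh\pi x}. \tag{25}$$

Since $\Lambda$ has no zeros there, this applies to $\chi(\cdot,x)$ for real $x$, and to $\psi(\cdot,w)$ for $|{\rm Im}\,w|<1/2$. It also applies to

$$\eta(d)=\frac\pi{\cosh\pi d}-\frac2{(d^2+\frac14)(d^2+\frac94)},$$

whose poles at $\pm i/2$ cancel, and which obeys $\eta^++\eta^-=-4/[(d^2+1)(d^2+4)]$. Equation (23) therefore gives

$$\chi(w,x)=\nu(x)\,\eta(w-x)+\int E(x,x')\,s(x'-w)\,dx'.$$

When we insert this in Eq. (22), the rational terms proportional to $\nu$ cancel. Applying Eq. (25) once more, we find

$$\psi(z,w)-\psi_\infty(z-w)=2\pi\!\int\nu(x)\,s(x-z)\,s(x-w)\,dx+\iint E(x,x')\,s(x-z)\,s(x'-w)\,dx\,dx'. \tag{26}$$

The function $\psi_\infty$ comes from the term $-3/2$ in Eq. (22) and is the same for all chains. A Fourier transform gives

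$$\psi_\infty(v)=-\frac12\int_0^\infty\frac{3e^{-k}-e^{-2k}}{1+e^{-k}}\cos kv\,dk,\qquad \psi_\infty(0)=\frac12-2\ln2.$$

Related expressions for thermal and other macroscopic states, involving an infinite hierarchy of integral equations, were proposed in Ref. [19]. What matters here is that Eq. (26) is exact at finite $L$ and that its kernels are controlled by Eq. (19):

$$\nu(x)\le3B(x),\qquad |E(x,x')|\le\frac{C\,B(x)B(x')}{1+(x-x')^2}. \tag{27}$$

We consider the bond energy first. Let $z,w\to i/2$ along the imaginary axis. There $|2s(x-z)|\le|u(x)|$, where $u(x)=1/\sinh\pi x$. Since $B$ has at least a double zero at the origin, dominated convergence gives

$$2\Delta=\frac\pi2\int\nu u^2\,dx+\frac14\iint E(x,x')\,u(x)\,u(x')\,dx\,dx'. \tag{28}$$

The functions $p$ and $q$ are positive, have nonnegative Fourier transforms, and have integral $2\pi$. Convolution by either one is thus a positive operator of norm $2\pi$, also on vector-valued functions. It follows that the $\nu\nu'$ term of Eq. (24) makes a nonnegative contribution to Eq. (28), while the $G_A$ and $G_S$ terms make nonpositive ones.

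Dropping the latter, and using $\nu\le\min(3B,3/4)$, we get

$$2\Delta\le\int\Big(\frac\pi2+\frac{2\pi}9\nu\Big)\nu u^2\,dx\le2\pi I_1.$$

Dropping the former instead, we get

$$2\Delta\ge\frac\pi2\int\Big[\nu-\frac76\big(G_A(x,x)+G_S(x,x)\big)\Big]u^2\,dx.$$

By Eq. (19), the ratio of the subtracted term to $\nu$ is at most $\frac76(3B^2-y^2/3)/[y(1+y)]$. By Eq. (17), $B\le\min(1,y/\sqrt2)$. The resulting bound on the ratio is largest at $y=\sqrt2$, where it equals $49/[18(2+\sqrt2)]<4/5$. Equation (17) also gives $\nu\ge(2-\sqrt2)B$. Therefore

$$\Delta\ge\frac{\pi}{20}(2-\sqrt2)\,I_1\ge\frac{I_1}{11},$$

which completes the proof of Eq. (7).

For general local observables we use the factorization theorem of Aufgebauer and Klümper [18] (see also Ref. [20]). It concerns a chain with generic $\theta_j$ and the eigenvector of a nondegenerate leading eigenvalue of $t_1(0)$. For that eigenvector,

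$$D_n(z_1,\dots,z_n)=\sum_{\mathcal P}f_{\mathcal P}(z_1,\dots,z_n)\prod_{(i,j)\in\mathcal P}\omega(z_i,z_j), \tag{29}$$

where $\mathcal P$ runs over the sets of disjoint pairs in $\{1,\dots,n\}$. The $f_{\mathcal P}$ are the matrix-valued rational functions constructed in Ref. [17]. They do not depend on $L$ or on the $\theta_j$, and their only singularities are simple poles at $z_i=z_j$.

We showed above that $|\tilde\Lambda(0)|<\Lambda(0)$ for every other eigenvector, so $\Lambda(0)$ is a nondegenerate leading eigenvalue. This property survives small changes of the $\theta_j$. Equation (29) therefore holds for our chain by continuity.

Multiply Eq. (29) by $\prod_{i<j}(z_i-z_j)$ and take the coefficient of $\prod_j(z_j-i/2)^{n-j}$. The left side gives $D_n(i/2,\dots,i/2)$. Thus $\rho_n$ is a fixed polynomial in the derivatives $\partial_z^j\partial_w^k\psi(i/2,i/2)$ with $j,k\le n-1$.

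For $z$ on the segment from $0$ to $i/2$ we have

$$|\partial_z^js(x-z)|\le C_j\,\frac{|\coth\pi x|^j}{|\sinh\pi x|}.$$

We differentiate Eq. (26), use Eq. (27) with $B\le1$, and apply Young's inequality to the double integral. Each of the required derivatives then differs from that of $\psi_\infty$ by at most $C_nI_n$.

For $\ell\ge2n$ the numbers $I_n$ are bounded uniformly, so the polynomial is evaluated on a fixed bounded set, where it is Lipschitz. Hence $\rho_n$ lies within $C_nI_n$ of the matrix obtained by replacing $\psi$ with $\psi_\infty$. For periodic rings $I_n\to0$, so this matrix is $\rho_n^\infty$. This proves Eq. (8), and with it Eq. (9).

In summary, we have constructed SBC's for the Heisenberg chain under which every local ground-state observable converges as $e^{-\pi\sqrt M}$, up to a power of $M$. An accuracy $\epsilon$ requires about $\pi^{-2}\ln^2(1/\epsilon)$ sites, whereas PBC's need of order $\epsilon^{-1/2}$ sites for the bond energy alone. The exponent is optimal among the Hamiltonians of Eq. (5), though we have not shown that it is optimal among all possible boundaries. The proof uses integrability and the ring geometry. Whether the same accuracy can be reached with open ends, or in nonintegrable chains, remains to be determined.
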